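\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{An Elementary Proof of Symmetry in the Four-Vortex Problem with Two Equal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hampton, Roberts and Santoprete on relative equilibria of four point vortices with strengths $1,1,m,m$. For $m>0$ every convex solution is a rhombus or an isosceles trapezoid, and for $m<0$ every concave solution has a line of symmetry. The original proof relies on Gr\"obner bases. Here we observe that, in complex Jacobi coordinates, the equations force three numbers to be real. It follows that either the configuration is collinear or symmetric, or the squares of the coordinates form a triangle with known sides. The existence, number and shape of the asymmetric solutions are read off from this triangle. The same coordinates reduce the rest of the classification to quadratic equations. No computer algebra is needed.
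\end{abstract}

\section{Introduction}

Point vortices are the simplest model of concentrated vorticity in a planar ideal fluid, and their equations have been studied in Hamiltonian form since Kirchhoff~\cite{Kir}. A \emph{relative equilibrium} is a configuration of vortices that rotates rigidly. Such configurations satisfy algebraic equations, but even for four vortices these have usually been handled by machine (see, for instance, \cite{HM}).

This paper concerns four vortices of strengths $\Gamma_1=\Gamma_2=1$ and $\Gamma_3=\Gamma_4=m$, with $m$ real and nonzero. A configuration is \emph{strictly planar} if it is not contained in a line. It is \emph{convex} if its convex hull is a quadrilateral, and \emph{concave} if one vortex is interior to the triangle spanned by the others. We call it \emph{asymmetric} if it is strictly planar and has no line of symmetry.

Hampton, Roberts and Santoprete~\cite{HRS} proved that asymmetric relative equilibria are concave when $m>0$ and convex when $m<0$, and they determined the position of each pair. In particular, all convex solutions with $m>0$ are symmetric. They also found that there are eight asymmetric solutions when $|m|\ne1$, and they counted the solutions of every other type. (See Theorems 6.2 and 6.10 and Table 1 in the arXiv version of \cite{HRS}.) Their proof of symmetry works with the six mutual distances. It saturates an ideal in seven variables by computer, eliminates down to two quartics, isolates the roots, and compares them with inequalities derived from Dziobek's equations. Roberts~\cite{Rob} later described the asymmetric family in Cartesian coordinates, again using Gr\"obner bases.

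Parts of the theorem can be reached in other ways. Symmetry for four equal masses goes back to Albouy~\cite{Alb}. For convex configurations with $m>0$, the case of opposite equal vortices follows from Albouy, Fu and Sun~\cite{AFS}. The adjacent case is covered by Fernandes, Mello and Vidal~\cite{FMV}, who extended the Newtonian theorem of Fernandes, Llibre and Mello~\cite{FLM} to a range of power laws. For the Newtonian potential, both cases now follow from Tomar's uniqueness theorem~\cite{Tom}. All of these results assume positive masses. Closest in method to the present paper is the work of Kim~\cite{Kim}, who treats $m=1$ by hand by squaring three linear combinations of the complex positions. His combinations, taken from a Hadamard matrix, are multiples of $w$ and $u\pm v$ in the notation below, and his reduction uses the equality of all four strengths.

We prove the whole theorem, for every $m\neq0$, directly from the defining equations. The results are those of \cite{HRS}; the contribution is the proof. Its ingredients, namely complex positions (as in O'Neil~\cite{ON}), Jacobi coordinates and Heron's factorization, are classical. The step that we have not seen elsewhere is Lemma~\ref{lem:key}, which takes the place of the elimination. It shows that the Jacobi coordinates of an asymmetric solution satisfy $u^2=v^2+w^2$, up to an exchange of the pairs. After that, the triangle inequality and two sign computations give the theorem. We also recover the full count in Table~\ref{tab}.

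\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|c|c|c|}
\hline
Shape & Type & $m=1$ & $(0,1)$ & $(-\frac12,0)$ & $(m^*,-\frac12)$ & $(-1,m^*]\cup\{-\frac12\}$\\
\hline
Convex & Rhombus & 2&2&4&4&4\\
 & Isosceles trapezoid &4&4&0&0&0\\
 & Kite$_{12}$ &0&0&0&4&0\\
 & Kite$_{34}$ &0&0&4&0&0\\
 & Asymmetric &0&0&8&8&8\\
\hline
Concave & Kite$_{12}$ &4&0&4&0&0\\
 & Kite$_{34}$ &4&8&0&0&0\\
 & Asymmetric &0&8&0&0&0\\
\hline
Collinear & With a center of symmetry &12&4&2&2&2\\
 & Without one &0&8&4&0&0\\
\hline
Total & &26&34&26&18&14\\
\hline
\end{tabular}
\caption{Classes of relative equilibria, by range of $m$. Here $m^*\approx-0.5951$ is the real zero of the increasing function $9m^3+3m^2+7m+5$. A Kite$_{ij}$ is not a rhombus and has vortices $i,j$ on its line of symmetry. At $m=\sqrt3-2$, two of the listed rhombi have zero angular velocity.}
\label{tab}
\end{table}

Section~\ref{sec:re} introduces the coordinates, and Section~\ref{sec:asym} proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:sym}, which is not needed for that theorem, counts the symmetric and collinear solutions. No result from the literature is used in the proofs.

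\section{Relative Equilibria}\label{sec:re}

We identify the plane with $\mathbb C$ and write $z_j$ for the position of vortex $j$ and $r_{jl}=|z_j-z_l|$. The equations of motion are $\dot z_j=i\sum_{l\neq j}\Gamma_l/(\bar z_j-\bar z_l)$. Substituting a uniform rotation about a point $c$ leads to the following definition.

\begin{definition}
Four distinct points form a \emph{relative equilibrium} if there are $\lambda\in\mathbb R\setminus\{0\}$ and $c\in\mathbb C$ with
\begin{equation}\label{eq:re}
\lambda(\bar z_j-\bar c)=\sum_{l\ne j}\frac{\Gamma_l}{z_j-z_l},\qquad j=1,2,3,4.
\end{equation}
\end{definition}

Labeled configurations are counted up to translation, rotation and scaling. Each class has exactly one \emph{normalized} member, with $z_1=1$ and $z_2=-1$. Dividing all strengths by $m$ changes only $\lambda$, so \emph{exchanging the two pairs replaces $m$ by $1/m$}.

\subsection{Using Jacobi coordinates}

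Put
\[
u=\frac{z_1-z_2}{2},\qquad v=\frac{z_3-z_4}{2},\qquad w=\frac{z_1+z_2}{2}-\frac{z_3+z_4}{2},
\]
and let $U=u^2$, $V=v^2$, $W=w^2$. Exchanging the pairs exchanges $U$ and $V$. Define
\[
A=V+W-U,\qquad B=W+U-V,\qquad C=U+V-W,
\]
so that $2U=B+C$, $2V=C+A$ and $2W=A+B$. The four differences $z_j-z_l$ with $j\in\{1,2\}$ and $l\in\{3,4\}$ are the numbers $w\pm u\pm v$. Their product is $-S$, where $S$ is Heron's polynomial
\[
S=2UV+2VW+2WU-U^2-V^2-W^2=4UV-C^2=AB+BC+CA.
\]
The four points are therefore distinct exactly when $UVS\ne0$.

\begin{lemma}\label{lem:eq}
Four distinct points satisfy \eqref{eq:re} for some $c$ if and only if
\begin{equation}\label{eq:main}
\lambda|U|=\frac12+\frac{2mUA}{S},\qquad
\lambda|V|=\frac m2+\frac{2VB}{S},\qquad
\lambda|W|=\frac{2(m+1)WC}{S}.
\end{equation}
\end{lemma}

\begin{proof}
Eliminate $c$ by combining the four equations \eqref{eq:re} with the coefficients that define $u$, $v$ and $w$. The signed sums of the terms $1/(w\pm u\pm v)$ that appear are the logarithmic derivatives of $S$, and we obtain the equivalent system
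\[
\lambda\bar u=\frac1{2u}+\frac m2\,\frac{\partial_uS}{S},\qquad
\lambda\bar v=\frac m{2v}+\frac12\,\frac{\partial_vS}{S},\qquad
\lambda\bar w=\frac{m+1}2\,\frac{\partial_wS}{S}.
\]
Here $\partial_uS=4uA$, $\partial_vS=4vB$ and $\partial_wS=4wC$. Now multiply the equations by $u$, $v$ and $w$, respectively. Nothing is lost when $w=0$, since the third equation then holds trivially.
\end{proof}

\subsection{Aligned configurations}\label{sec:aligned}

Call a configuration \emph{aligned} if $V/U$ and $W/U$ are real. A normalized configuration has
\[
U=1,\qquad z_1=1,\qquad z_2=-1,\qquad z_3=-w+v,\qquad z_4=-w-v,
\]
and it is aligned when each of $v,w$ is real or purely imaginary. There are five possibilities.
\begin{center}
\begin{tabular}{l|l}
$V>0,\ W\ge0$ & collinear\\
$V>0,\ W<0$ & isosceles trapezoid with bases $z_1z_2$ and $z_3z_4$\\
$V<0,\ W=0$ & rhombus with diagonals $z_1z_2$ and $z_3z_4$\\
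$V<0,\ W>0$ & Kite$_{12}$, convex if and only if $W<1$, concave if $W>1$\\
$V<0,\ W<0$ & Kite$_{34}$
\end{tabular}
\end{center}
In each case one of the coordinate axes is a line of symmetry.

\section{Asymmetric Relative Equilibria}\label{sec:asym}

In this section we find all solutions that are not aligned, determine their shape, and deduce the main theorem.

\subsection{The solutions that are not aligned}

Set $\alpha=BC/S$, $\beta=CA/S$ and $\gamma=AB/S$, so that $\alpha+\beta+\gamma=1$. Since $2UA=(B+C)A=S-BC$, and similarly for $2VB$ and $2WC$, system \eqref{eq:main} reads
\begin{equation}\label{eq:abc}
\lambda|U|=\frac12+m(1-\alpha),\qquad
\lambda|V|=\frac m2+(1-\beta),\qquad
\lambda|W|=(m+1)(1-\gamma).
\end{equation}

\begin{lemma}\label{lem:key}
A relative equilibrium that is not aligned has $A=0$ or $B=0$.
\end{lemma}

\begin{proof}
The first two equations in \eqref{eq:abc} show that $\alpha$ and $\beta$ are real, and hence so is $\gamma$. If $ABC\neq0$, then $A:B:C=\alpha^{-1}:\beta^{-1}:\gamma^{-1}$ is a real ratio. So is $U:V:W$, and the configuration is aligned. If $C=0$, then $\gamma=1$, and the third equation gives $W=0$. Thus $V=-U$, and the configuration is again aligned.
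\end{proof}

\begin{proposition}\label{prop:triangle}
Let $0<|m|\le1$. If $|m|=1$, every relative equilibrium is aligned. If $|m|<1$, the normalized relative equilibria that are not aligned are exactly the eight configurations with
\begin{equation}\label{eq:triangle}
V+W=1,\qquad |V|=m+2,\qquad |W|=2m+2.
\end{equation}
\end{proposition}

\begin{proof}
Take $U=1$ and suppose that $A=0$, that is, $V+W=1$. Then $(\alpha,\beta,\gamma)=(1,0,0)$, and \eqref{eq:abc} reduces to $\lambda=1/2$ together with \eqref{eq:triangle}. A solution of \eqref{eq:triangle} fails to be aligned exactly when the triangle with vertices $0,V,1$ is nondegenerate. Its sides are $1$, $m+2$ and $2m+2$, and the strict triangle inequalities
\[
1<3m+4,\qquad m+2<2m+3,\qquad 2m+2<m+3
\]
hold if and only if $|m|<1$. In that case there are two conjugate values of $V$, both with $S=4VW\ne0$. For each of them, the signs of $v$ and $w$ can be chosen in four ways.

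By exchanging the pairs, a solution with $B=0$ that is not aligned requires $|1/m|<1$, which is excluded. Lemma~\ref{lem:key} leaves no other case.
\end{proof}

\subsection{The shape of the solutions}

\begin{lemma}\label{lem:shape}
The configurations \eqref{eq:triangle} are asymmetric. For $-1<m<0$ they are convex, with $z_1z_2$ and $z_3z_4$ as opposite sides. For $0<m<1$ they are concave, with $z_3$ and $z_4$ on the exterior triangle.
\end{lemma}

\begin{proof}
We use the identity $2(\im\zeta)^2=|\zeta^2|-\re(\zeta^2)$. The line $z_3z_4$ passes through $-w$ with direction $v$. Since $W-1=-V$,
\[
2\im\frac{z_1+w}{v}\,\im\frac{z_2+w}{v}
=2\Bigl(\im\frac wv\Bigr)^2-2\Bigl(\im\frac1v\Bigr)^2
=\frac{|W|-1}{|V|}+1=\frac{3(m+1)}{m+2}>0 .
\]
So $z_1$ and $z_2$ lie strictly on one side of this line, and $z_3z_4$ is an edge of the convex hull.

The line $z_1z_2$ is the real axis. From $V+W=1$ we get $\re(W-V)=|W|^2-|V|^2=m(3m+4)$, and therefore
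\[
2\im z_3\,\im z_4=2(\im w)^2-2(\im v)^2=|W|-|V|-\re(W-V)=-3m(m+1).
\]
Both products are nonzero, so no three vortices are collinear. If $m<0$, then $z_1z_2$ is also an edge of the hull, which must be a quadrilateral. If $m>0$, then $z_1z_2$ is not an edge. The hull is then a triangle, because in a quadrilateral $z_1z_2$ would be the side opposite $z_3z_4$.

Finally, suppose that a reflection preserves the set of four points. If it preserves each pair, then its linear part sends each of $u,v,w$ to itself or its negative, and the configuration is aligned, which is false. If it exchanges the pairs, then $r_{12}=r_{34}$. Otherwise, after relabeling within the pairs, it fixes $z_2,z_4$ and exchanges $z_1,z_3$. The components of \eqref{eq:re} normal to the mirror, for $j=2$ and $j=4$, then give $(1-m)/r_{12}^2=(1-m)/r_{14}^2$, so $r_{12}=r_{14}=r_{34}$. Both of these cases contradict $r_{34}^2/r_{12}^2=m+2>1$.
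\end{proof}

One more observation is needed to name the convex solutions when $m>0$.

\begin{lemma}\label{lem:kite}
For $m>0$, no relative equilibrium is a convex Kite$_{12}$ or a convex Kite$_{34}$.
\end{lemma}

\begin{proof}
By exchanging the pairs, it suffices to treat a normalized Kite$_{12}$, where $U=1$ and $W>0$. The third equation in \eqref{eq:main} gives $\lambda=2(m+1)C/S$, and the first becomes $4(m+1)C=S+4mA$. Since $S=4V-C^2$,
\[
C^2=4(V-C)+4m(A-C)=4(2m+1)(W-1).
\]
As $C$ is real, $W\ge1$, and the kite is not convex.
\end{proof}

We can now prove the theorem of Hampton, Roberts and Santoprete.

\begin{theorem}\label{thm:main}
Consider the relative equilibria of four vortices with $\Gamma_1=\Gamma_2=1$ and $\Gamma_3=\Gamma_4=m\ne0$.
\begin{enumerate}
\item If $m>0$, every convex solution has a line of symmetry and is a rhombus or an isosceles trapezoid. Every asymmetric solution is concave, with both of the weaker vortices on the exterior triangle.
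\item If $m<0$, every concave solution has a line of symmetry. Every asymmetric solution is convex, with the vortices of equal strength adjacent.
\item There are exactly eight asymmetric solutions if $|m|\neq1$. If $|m|=1$, every solution has a line of symmetry.
\end{enumerate}
\end{theorem}

\begin{proof}
The statement is unchanged by exchanging the pairs, so assume $|m|\le1$. The aligned solutions have a line of symmetry by Section~\ref{sec:aligned}. By Lemma~\ref{lem:kite}, the convex ones with $m>0$ are rhombi or isosceles trapezoids. The other solutions are listed in Proposition~\ref{prop:triangle}, and Lemma~\ref{lem:shape} shows that they are asymmetric and have the stated shapes.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Solving \eqref{eq:triangle} gives the asymmetric family explicitly. Up to the signs of $v$ and $w$ and simultaneous conjugation,
\begin{align*}
2v&=\sqrt{(1-m)(3m+5)}+i\sqrt3\,(m+1),\\
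2w&=\sqrt{(1+m)(3m+5)}-i\sqrt{3(1-m^2)}.
\end{align*}
\item The map $(A:B:C)\mapsto(BC:CA:AB)$ in Lemma~\ref{lem:key} is the standard quadratic Cremona transformation. A nonreal point can have a real image only on one of the three lines that this map contracts. The asymmetric solutions lie on two of those lines.
\end{enumerate}
\end{remark}

\section{Symmetric and Collinear Relative Equilibria}\label{sec:sym}

In this section we complete Table~\ref{tab} by counting the normalized aligned solutions. Thus $U=1$, and $V,W$ are real. Throughout, $m\neq-1$ and $k=2m+1$. Taking square roots, each admissible pair $(V,W)$ gives four classes if $W\ne0$ and two if $W=0$.

\subsection{The solutions with $W=0$}

Let $-1<m\le1$. Here $S=-(1-V)^2$, and \eqref{eq:main} is equivalent to
\[
\lambda=\frac12+\frac{2m}{1-V},\qquad |V|(1-V+4m)=m(1-V)-4V.
\]
For $V>0$ the second equation is $V^2-5(m+1)V+m=0$. It has two positive roots if $m>0$ and one if $m<0$, and $V=1$ is not a root. This gives four or two collinear classes, respectively, each symmetric about the origin.

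For $V<0$ the equation is $V^2+3(1-m)V-m=0$, with discriminant $9m^2-14m+9>0$. It has one negative root if $m>0$ and two if $m<0$. This gives two or four rhombi.

The angular velocity vanishes only if $V=1+4m$ and $m(1-V)=4V$. This happens only for the rhombi with $m=\sqrt3-2$ and $V=4\sqrt3-7$.

\subsection{Reduced equations for $W\ne0$}

The third equation in \eqref{eq:main} now determines $\lambda$, and $\lambda\neq0$ amounts to $C\ne0$. Put $x=C/2$ and $y=C/(2V)$. Then
\[
U:V:W=y:x:(x+y-2xy),\qquad S=4V(1-xy).
\]
Let $\varepsilon$ and $\delta$ be the signs of $U/W$ and $V/W$. Eliminating $\lambda$ from \eqref{eq:main} leaves
\[
4\varepsilon(m+1)C=S+4mA,\qquad 4\delta(m+1)CV=mS+4VB.
\]
Substituting $A=2V-C$ and $B=2-C$ and dividing by $4V$, we obtain
\begin{equation}\label{eq:xy}
xy=\begin{cases}k(1-2y),&\varepsilon=1,\\ k+2y,&\varepsilon=-1,\end{cases}
\qquad
mxy=\begin{cases}(m+2)(1-2x),&\delta=1,\\ m+2+2mx,&\delta=-1.\end{cases}
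\end{equation}
Conversely, a real solution with $xy\notin\{0,1\}$ gives a relative equilibrium, provided that the resulting $U/W$ and $V/W$ have the assumed signs.

When $\varepsilon=1$, the first equation forces $k\neq0$. In terms of $t=1/y$ it gives
\begin{equation}\label{eq:t}
x=k(t-2),\qquad V=kt(t-2),\qquad W=1+k(t-2)^2.
\end{equation}

\subsection{The isosceles trapezoids}

Here $\varepsilon=\delta=-1$. Equations \eqref{eq:xy} give $y=x-m+1/m$ and $(x-m-2)(x+1/m)=0$. The root $x=-1/m$ has $xy=1$ and is discarded. The other root gives
\[
U:V:W=(2m+1):m(m+2):-3(m+1)^2 .
\]
The signs are as required exactly when $m>0$, and then $xy>1$. So there are four trapezoids for $m>0$ and none for $m<0$.

\subsection{Kite configurations}

We count the Kite$_{12}$ solutions for all $m$. The Kite$_{34}$ count then follows on replacing $m$ by $1/m$. Here $\varepsilon=1$ and $\delta=-1$, and by \eqref{eq:t} the second equation in \eqref{eq:xy} becomes
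\[
f(t):=mk(t-1)^2+(1-m^2)t=0 .
\]
A root is admissible if $V<0<W$, and then $xy<0$. By \eqref{eq:t}, the kite is concave if $k>0$ and convex if $k<0$. Note that
\[
f(0)=mk,\qquad f(1)=1-m^2,\qquad f(2)=m+2 .
\]

Suppose that $k>0$. The admissible roots are those in $(0,2)$. The three values above show that there are two if $m>1$ and one if $-\frac12<m<0$. If $0<m<1$ there are none, since $f>0$ for $t>0$. If $m=1$, the only root is $t=1$. It gives $(V,W)=(-3,4)$, an equilateral triangle with a vortex at its center.

Suppose that $k<0$, and let $h=(-k)^{-1/2}$. The admissible roots are those in $(2-h,2+h)$ that lie outside $[0,2]$. The leading coefficient of $f$ is positive, the product of its roots is $1$, and
\[
f(2\pm h)=2\pm(3m^2+2m+1)h .
\]
\begin{enumerate}
\item If $m<-2$, then $f(2)<0$, while $f(0)$ and $f(2+h)$ are positive. Exactly one root is admissible.
\item If $-2\le m<-1$, then $f(0)>0>f(1)$ and $f(2)\ge0$. Both roots lie in $(0,2]$, so neither is admissible.
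\item If $-1<m<-\frac12$, then $f>0$ on $[0,\infty)$, so the admissible roots are those greater than $2-h$. The identity
\[
(3m^2+2m+1)^2+4k=(m+1)(9m^3+3m^2+7m+5)
\]
shows that $f(2-h)<0$ if and only if $m>m^*$. In that case exactly one root is admissible. If $m\le m^*$, then $m<-5/9$, so $2-h>-1$. If the roots are real, the smaller is at most $-1$, and $f(2-h)\ge0$ forces the larger to be at most $2-h$. Neither is admissible.
\end{enumerate}

\subsection{Collinear solutions with $W\ne0$}

Let $-1<m\le1$. Here $\varepsilon=\delta=1$, and the second equation in \eqref{eq:xy} becomes
\[
g(t):=k(t-2)\bigl(2(m+2)t+m\bigr)-(m+2)t=0 .
\]
The value $xy=1$ cannot occur, since it would give $y=m/k$ and $x=1/(m+2)$, and hence $(m+1)^2=0$. So a root is admissible when $V,W>0$.

If $k>0$, this means $t\notin[0,2]$. Since $g(2)<0$, one root exceeds $2$ and the other is less than $2$. Since $g(0)=-2mk$, the smaller root is negative exactly when $m>0$. This gives eight classes for $m>0$ and four for $-\frac12<m<0$.

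If $k<0$, an admissible root has $xy>0$, so $x>\frac12$ by \eqref{eq:xy}. Then $W=1+x^2/k>0$ requires $k<-\frac14$, that is, $m<-\frac58$. But the discriminant $4(m+1)^2(25m^2+58m+25)$ of $g$ is negative on $(-1,-\frac58)$. So there are no solutions.

Since $w\neq0$, such a configuration has a center of symmetry if and only if $u=\pm v$, that is, $x=y$. By \eqref{eq:xy}, $x=y$ forces $mk=m+2$, so $m=1$. Conversely, $m=1$ forces $x=y$.

Together with Theorem~\ref{thm:main}, these counts prove the classification of \cite{HRS}.

\begin{theorem}
For $-1<m\le1$ and $m\ne0$, the relative equilibria are those listed in Table~\ref{tab}. \qed
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The case $|m|>1$ follows by exchanging the pairs.
\item For $m=-1$, the third equation in \eqref{eq:main} forces $W=0$. The only solutions are the rhombi with $V=-3\pm2\sqrt2$.
\end{enumerate}
\end{remark}

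\end{document}
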